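\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Triangles in non-simple arrangements]{The best polynomial bound for the number of triangles in non-simple arrangements of an even number of pseudo-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A \emph{pseudo-line} is the image of a line under a homeomorphism of $\mathbb{R}^2$. An \emph{arrangement} is a finite set of pseudo-lines, any two of which meet in one point and cross there. It is \emph{simple} if no point lies on three of them. Such multiple points are allowed throughout this paper.

The \emph{triangles} of an arrangement $\mathcal{A}$ are its bounded faces with three sides, and $a_3(\mathcal{A})$ is their number. We write $a_3(n)$ and $\overline{a_3}(n)$ for the maximum of $a_3(\mathcal{A})$ over arrangements of $n$ lines and of $n$ pseudo-lines respectively. Finding $a_3(n)$ is the \emph{Kobon triangle problem} \cite{Fuj}. That problem also allows parallel lines. These can be bent far away until they cross, so upper bounds for pseudo-lines still apply.

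Felsner and Kriegel \cite{FK}, following the projective result of Roudneff \cite{Rou2}, stated the general bound
\begin{equation}\label{general}
a_3(n)\leq\overline{a_3}(n)\leq n(n-2)/3 .
\end{equation}
Doubling constructions attain it for infinitely many odd $n$ \cite{Har,Rou1,BBL}.

The even case is understood only for \emph{simple} arrangements. For these, Bartholdi, Blanc and Loisel \cite{BBL} obtained the bound $n(n-7/3)/3$ by a parity argument, and Blanc \cite{Bla} lowered it to the tight bound $n(n-5/2)/3$. Both proofs use that a segment borders at most one triangle, which fails at multiple points. Blanc's bound fails with it: Parpalak and Utkin \cite{PU2} exceed it by one triangle for $n=6\cdot2^t+2$. They also determine $\overline{a_3}(n)$ by computer for even $n\leq14$, observe that no intermediate bound is available for non-simple arrangements, and conjecture that
\begin{equation}\label{conj}
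\overline{a_3}(n)\leq\lfloor n(n-2)/3\rfloor-\lfloor n/6\rfloor\qquad\text{for even }n.
\end{equation}
The right-hand side is at most $(n(n-5/2)+1)/3$.

We determine the linear term of the best bound in the even case. First, the bound of \cite{BBL} remains true with points of any multiplicity.

\begin{theorem}\label{bound}
For every even $n\geq4$ we have $\overline{a_3}(n)\leq\lfloor n(n-7/3)/3\rfloor$.
\end{theorem}

The following table compares it with the known arrangements of straight lines. The values for $n=16,18$ are taken from \cite[Theorem 1.4]{BBL}, the others from \cite{PU2}.
\[
\begin{array}{|l|c|c|c|c|c|c|c|c|c|c|}\hline
n&6&8&10&12&14&16&18&20&26&32\\\hline
\text{bound (\ref{general})}&8&16&26&40&56&74&96&120&208&320\\\hline
\text{Theorem \ref{bound}}&7&15&25&38&54&72&94&117&205&316\\\hline
\text{attained by lines}&7&15&25&38&54&72&93&117&204&315\\\hline
\end{array}
\]
We thus recover the values for even $n\leq14$ without a computer, and obtain two new Kobon numbers.

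\begin{corollary}
We have $a_3(16)=72$ and $a_3(20)=117$.
\end{corollary}

Second, the constant $7/3$ cannot be improved for pseudo-lines, in contrast with the simple case.

\begin{theorem}\label{sharp}
For every $\varepsilon>0$ there are infinitely many even $n$ such that $\overline{a_3}(n)\geq n(n-7/3)/3-\varepsilon n$.
\end{theorem}

In particular the conjecture (\ref{conj}) is false, by almost $n/18$ triangles. We do not know whether our arrangements are stretchable, so (\ref{conj}) remains open for straight lines.

The proofs develop the two ideas of \cite{BBL}. In Section \ref{S2} we carry the parity argument through the multiple points by discharging. In Section \ref{S3} we use the doubling construction to produce a long strip bounded by nearly parallel pseudo-lines, and then rebuild the inside of this strip. The gain comes from a small pattern with two triple points on one pseudo-line. Such a pair occurs once in each member of the series of \cite{PU2}, and we use one for every six pseudo-lines.

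\section{The bound -- Proof of Theorem \ref{bound}}\label{S2}
Let $\mathcal{A}$ be an arrangement of an even number $n\geq4$ of pseudo-lines, not all concurrent. In this section we call them lines. A vertex $v$ of multiplicity $k_v$ is \emph{simple}, \emph{triple} or \emph{heavy} if $k_v=2$, $k_v=3$ or $k_v\geq4$, and \emph{multiple} if it is not simple. The vertices cut the lines into \emph{edges}, which are \emph{segments} or \emph{rays}. A segment is \emph{unused}, \emph{single} or \emph{double} if it borders $0$, $1$ or $2$ triangles. There are $n(n-2)-\sum_v k_v(k_v-2)$ segments, so
\begin{equation}\label{delta}
\delta:=n(n-2)-3a_3(\mathcal{A})=\sum_v k_v(k_v-2)+\#\{\text{unused}\}-\#\{\text{double}\}.
\end{equation}
We have to prove that $12\delta\geq4n$. A \emph{germ} is an edge together with a multiple endpoint. The germ of $vw$ at $v$ is written $[v,w]$.

A double segment has a multiple endpoint, since otherwise two lines would meet twice. Let $x_0x_1$ be double with $x_0$ simple, and let $x_{-1}$ and $x_2$ be the third vertices of its two triangles, in either order. We define a \emph{zigzag} $x_0,x_1,x_2,\dots$ as follows. For $i\geq1$, the zigzag \emph{stops at} $x_i$ if $x_i$ is heavy or $x_ix_{i+1}$ is single. Otherwise $x_{i+2}$ is the third vertex of the triangle on $x_ix_{i+1}$ that does not contain $x_{i-1}$.

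\begin{lemma}\label{zig}
\begin{enumerate}
\item[(a)] The vertices $x_{-1},x_0,x_2,x_4,\dots$ lie in this order on one line, and $x_{-1},x_1,x_3,\dots$ on another. In particular every zigzag stops.
\item[(b)] If $x_i$ is triple and $x_ix_{i+1}$ is double, then $x_{i+1}$ is multiple.
\item[(c)] A zigzag that stops at $x_i$ is determined by $(x_{i-1},x_i,x_{i+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two consecutive faces at a simple vertex, or three at a triple vertex, fill one side of a line. This gives (a) and (b) by induction: if $x_{i+1}$ were simple, $x_{i+2}$ would be a second common point of the two lines. For (c), follow the triangles backwards until the first simple vertex.
\end{proof}

A simple vertex is an \emph{elbow} if it has exactly three triangles. It is a \emph{tip} if it has exactly two triangles, which are adjacent, and one of its edges is a ray. Since $n\neq5$,
\begin{equation}\label{five}
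\text{two opposite edges at a triple vertex are never double segments to two tips.}
\end{equation}
The \emph{arms} of an elbow or tip $x$ are its two single segments. An arm $xy$ lies in a triangle $xyv$ with $xv$ double, and $v$ is its \emph{pivot}. The arm is
\begin{itemize}
\item \emph{long} if $y$ is multiple, and then it \emph{owns} the germ $[y,x]$;
\item \emph{short} if $y$ is simple and $vy$ is single, and then it owns $[v,y]$;
\item \emph{idle} otherwise, and then $v$ is heavy by Lemma \ref{zig}(b).
\end{itemize}
The endpoint $y$ of a short arm is neither an elbow nor a tip, so no germ has two owners.

A \emph{spike} is a triple vertex which is the pivot of a tip with two short arms. A \emph{bridge} consists of four consecutive vertices $y,v,z,y'$ of a line such that $vz$ is single, $v$ is a spike whose tip owns $[v,y]$, and either $z$ is a spike whose tip owns $[z,y']$, or $z$ is a tip with short arm $zy'$. Colour the faces like a chessboard. Along a bridge the colour of the adjacent triangle changes at $v$ and again at $z$, so it is the same on $yv$ and on $zy'$.

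\begin{proof}[Proof of Theorem \ref{bound}]
Give $12$ units to each unused segment, $6$ to each germ, and a \emph{reserve} of $12k(k-3)$ to each heavy vertex of multiplicity $k$. By (\ref{delta}), it suffices to pay $12$ for each double segment and $4$ for each line.

\smallskip
1. \emph{Double segments.} Each of them takes the units of its germs. If it has a simple endpoint, each of its two zigzags takes $3$ more units where it stops: from the reserve of $x_i$ if $x_i$ is heavy, and from $[x_i,x_{i+1}]$ otherwise. By Lemma \ref{zig}(c), a germ is charged at most once. A reserve is charged at most $4k$ times, which it can afford.

\smallskip
2. \emph{Rich lines.} A line is \emph{rich} if it contains an unused segment or a simple endpoint of one. An unused segment makes at most three lines rich and pays $4$ for each of them.

\smallskip
3. \emph{The other lines.} A \emph{wedge} is an unbounded face with one vertex. Call a face \emph{filled} if it is a triangle or a wedge. The two rays of a line $L$ cannot border wedges of the same colour. Indeed, opposite unbounded faces have the same colour because $n$ is even. The two wedges would thus be bounded by the same two lines, and $L$ would have only one vertex.

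Suppose that $L$ is not rich, and consider a simple vertex of $L$. Two adjacent faces there cannot both be wedges, as $\mathcal{A}$ is not a pencil. Two adjacent edges there cannot both lack a filled face, as they would be rays bounding a wedge. So the vertex is an elbow or a tip, or its filled faces are two opposite ones or all four.

Walk along $L$ from one of its ends. Pass through the simple vertices that are not elbows or tips, and through the inner vertices of bridges, and stop at the first other vertex. If the walk passes its first vertex, then all its edges, apart from the middle segments of bridges, border exactly one filled face, always of the same colour. Hence the walk does stop.

Each of the two walks collects $2$ units for $L$. If it stops at a multiple vertex, the germ through which it arrives pays. Otherwise it arrives at an elbow or a tip, through a short arm or a ray, and we record a \emph{debt} of $2$ for that arm or ray. Arms in bridges and rays of rich lines have no debt.

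It remains to pay the debts. At this point, for the germs that are not on double segments:
\begin{itemize}
\item[($*$)] each holds at least $1$ unit;
\item[($**$)] it holds $2$ more if it has not paid for a walk, in particular if it belongs to a bridge, or if the other endpoint of its edge is multiple or lies on a double segment;
\item[($***$)] it holds $3$ more if it was not charged in step 1, in particular if its vertex is heavy or its edge is a ray or is unused.
\end{itemize}

\smallskip
4. \emph{Heavy pivots.} We show that an arm $xy$ with a heavy pivot $v$ can pay its own debt and $2$ more units. This clears all the debts of $x$.

If the arm is short, its germ holds $4$. If it is long, its germ was not charged, since no zigzag passes through $v$. It holds $6$ and keeps $4$.

If the arm is idle, we use the reserve of $v$. For $k_v\geq5$ at least $12k_v$ units are left there, which is enough. For $k_v=4$, there are three triangles $uxv$, $xyv$, $yu'v$ with $u,x,y,u'$ on one line. The two lines of a zigzag ending with $(u,v,x)$ would be this one and $vu'$. They meet at $u'$, which contradicts the order in Lemma \ref{zig}(a). So there is no such zigzag, and $3$ units of the reserve are left for $x$.

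From now on all pivots are triple, and so no arm is idle.

\smallskip
5. \emph{Tips with a long arm.} A tip with two long arms takes $1$ from each of its germs, leaving at least $2$ in each. Consider a tip with one long and one short arm. If it is an inner vertex of a bridge, or if its long arm ends at a heavy vertex, the germ of the long arm pays everything and keeps at least $1$. Otherwise we call the tip a \emph{link}. Its debt is at most $4$ and is paid by its two germs, which hold at least $3$ and $1$.

\smallskip
6. \emph{Spikes.} Let $v$ be a spike, with germs $g_i=[v,x_i]$, $i=0,\dots,5$, in cyclic order, where $x_0$ is its tip (some $x_i$ may be at infinity). The tip owns $g_1$ and $g_5$, and its debt is at most $6$. The faces between $g_1,g_2$ and between $g_4,g_5$ are not triangles.

The opposite germs $g_2$ and $g_5$ together supply $3$ units in each of the following cases.
\begin{itemize}
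\item The edge of $g_2$ is a ray or is unused. We take $2$ from $g_2$ and leave $2$.
\item The edge $vx_2$ is single and $x_2$ is multiple. Then $g_2$ holds $3$.
\item The edge $vx_2$ is single, $x_2$ is simple and $x_2x_3$ is double. Then $g_2$ still holds $2$, unless $x_2$ is a tip with one short arm. In that case $x_5,v,x_2$ begin a bridge and $g_5$ holds $3$.
\item The edges $vx_2$ and $x_2x_3$ are single, $x_2$ is simple and $g_2$ was not charged in step 1. Then $g_2$ has no owner and holds $4$.
\end{itemize}
The same applies to $g_4$ and $g_1$. By symmetry, we may therefore assume that $x_2$ is simple, $x_2x_3$ is single and a zigzag ends with $(x_3,v,x_2)$. Then $vx_3$ is double and $x_3$ is not heavy.

(i) Suppose that $x_3$ is triple. Then the zigzag came through $x_4x_3$, which is double, and $g_2$ has no owner. If $x_4$ is multiple, $g_4$ holds $3$. If $x_4$ is simple, $g_4$ was not charged, because $x_2x_3$ is single. It then held $6$ and has lost at most $2$ in step 5. In both cases $g_1,g_2,g_4,g_5$ supply $6$.

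(ii) Suppose that $x_3$ is simple with two triangles. By (\ref{five}) it lies on an unused segment, so the line $x_0x_3$ is rich. The debt is at most $4$, and $g_1,g_2,g_4,g_5$ supply $1$ each.

(iii) Otherwise $x_3$ is an elbow, $x_4$ is multiple, and $g_2$ is owned by a short arm of $x_3$. The germs $g_1,g_4,g_5$ supply $5$. We take $2$ more from $g_1$ if $vx_4$ is the middle of a bridge, and from $[x_4,v]$ if it is not. The latter germ is then used by no other spike and keeps $1$. This pays the debt and leaves one unit, which we give to the arm owning $g_2$.

\smallskip
7. \emph{Elbows.} Each short arm of a remaining elbow takes $1$ from its germ and needs one more unit. Call two germs at a triple vertex \emph{partners} if they bound the same non-triangular face. Go from the germ of the arm to its partner. As long as the germ reached is owned by a link, go to the other germ of that link and then to its partner. This \emph{chain} is reversible. Hence it ends, at some germ $g$, and no other chain reaches $g$ through the same face.

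Suppose that $g$ is owned by the tip of a spike. Its partner is not owned by a link, by (\ref{five}) and the definition of a bridge. So we are in case 6(iii), and the unit has been provided. If $g$ is not owned by such a tip, nor by a short arm of a remaining elbow, the previous steps have left a unit in $g$ for this face, and we take it.

We are left with a chain joining two elbows $E_0$ and $E_{m+1}$, for which two units must be found. Let $E_1,\dots,E_m$ be its links, and let $V_j$ be the triple vertex at which germs of $E_j$ and $E_{j+1}$ are partners. No $V_j$ is a spike, and $E_jV_{j-1}V_j$ is a triangle for $1\leq j\leq m$. Let $Z$ be the pivot of $E_0$ other than $V_0$, and $Z'$ the pivot of $E_{m+1}$ other than $V_m$.

If $m=0$, then $ZV_0Z'$ is not a triangle, since otherwise the zigzag $E_0,Z,V_0,Z',E_1$ would contradict Lemma \ref{zig}(b). So $[V_0,Z]$ and $[V_0,Z']$ are partners without owners. Each has kept at least $1$ unit, which we take.

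Let $m\geq1$. If some $V_{j-1}V_j$ is single, take $2$ from $[V_j,V_{j-1}]$. Assume that they are all double. Call $E_j$ \emph{forward} if its pivot is $V_{j-1}$. By (\ref{five}), the forward links are $E_1,\dots,E_i$ for some $i$, and after reversing the chain we may assume $i\geq1$. Listing the six edges at each $V_j$ shows that $V_{j-1}V_jZ$ is a triangle for $j\leq i$, and that $V_{j-1}V_jZ'$ is one for $j>i$. Hence there is a zigzag
\[
E_0,V_0,Z,V_1\quad(i=1),\qquad\text{or}\qquad E_{i-1},V_{i-2},V_{i-1},Z,V_i\quad(i\geq2).
\]
In the same way a zigzag starting at $E_{m+1}$ (if $i=m$) or at $E_{i+2}$ (if $i<m$) passes through $Z',V_i$. If $ZV_i$ were double, the first zigzag would continue along the second one in reverse. It would reach the simple starting point of the second through a double segment, against Lemma \ref{zig}(b). So $ZV_i$ is single, and we take $2$ from $[V_i,Z]$.

In both cases with $m\geq1$, the germ used holds $3$ by ($**$), and its triangle determines the chain. That triangle contains no elbow, so the germ was not used in 6(iii). It keeps the unit that a chain ending there may need. All debts are now paid.
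\end{proof}

\section{A way to construct arrangements -- Proof of Theorem \ref{sharp}}\label{S3}
We use wiring diagrams \cite{Goo} whose wires run downwards. Such a diagram is given by a \emph{word}, the sequence of its crossings of adjacent wires. A \emph{slot} $(a,b)$ is a pair of adjacent wires that have just crossed, $a$ being on the left before the crossing. A \emph{state} lists the slots from left to right. There are two basic operations.
\begin{itemize}
\item A \emph{move} $(a,b)(c,d)\to(b,d)(a,c)$ crosses $a$ with $d$, then $b$ with $d$ and $a$ with $c$. It creates the triangles $abd$ and $acd$. Crossings are grouped in a similar way in \cite{PU1}.
\item A \emph{round} replaces all the slots $(a_i,b_i)$ by the slots $(a_i,b_{i+1})$. Just above the new crossings we add a horizontal pseudo-line, which forms a triangle with each old slot and each new slot.
\end{itemize}
Both create two triangles for every three crossing pairs. Moves at consecutive places form a \emph{right pass} of $x$ or a \emph{left pass} of $y$:
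\begin{align*}
(x,b_i)(a_{i+1},b_{i+1})\cdots(a_j,b_j)&\to(b_i,b_{i+1})(a_{i+1},b_{i+2})\cdots(a_{j-1},b_j)(x,a_j),\\
(a_i,b_i)\cdots(a_{j-1},b_{j-1})(a_j,y)&\to(b_i,y)(a_i,b_{i+1})\cdots(a_{j-2},b_{j-1})(a_{j-1},a_j).
\end{align*}
The crossings of a pass are those of its \emph{runner} $x$ or $y$ and those of the new slots. Left passes of $d_1,\dots,d_k$, over $k$ slots each, give the \emph{inflated move}
\begin{equation}\label{infl}
(a_1,b_1)\cdots(a_k,b_k)(c_1,d_1)\cdots(c_k,d_k)\to(b_1,d_1)\cdots(b_k,d_k)(a_1,c_1)\cdots(a_k,c_k).
\end{equation}
Here no two wires with the same letter cross, and no $b$ crosses a $c$. This is the Goldberg--Coxeter subdivision in our notation.

The next statement is the doubling construction of \cite{Har,Rou1,BBL}, written so as to display the long passes that it contains.

\begin{proposition}\label{double}
Let $m=2^t+1$ with $t\geq0$. There is a sequence $W_m$ of $\frac13\binom{2m}{2}$ moves that turns $(f_1,b_1)\cdots(f_m,b_m)$ into $(b_m,f_m)\cdots(b_1,f_1)$. It starts with the left passes from slot $m+1-j$ to slot $j$, for $j=1,\dots,\lfloor m/2\rfloor$.
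\end{proposition}
\begin{proof}
For $m=2$, take two moves. Given $W_m$, put $h=m-1$ and $\mu=2h+1$. Without its first pass, and after renaming the wires, $W_m$ is a sequence of $(2h^2+1)/3$ moves
\[
(f_1,c)(f_2,f_3)\cdots(f_{\mu-1},f_\mu)\to(c,f_\mu)(f_{\mu-2},f_{\mu-1})\cdots(f_1,f_2).
\]
The $h$ left passes prescribed for $W_\mu$ lead to
\[
(b_1,b_\mu)\cdots(b_h,b_{h+2})(f_1,b_{h+1})(f_2,f_3)\cdots(f_{\mu-1},f_\mu).
\]
Apply the previous sequence to the last $h+1$ slots, and then the right passes from slot $j$ to slot $\mu+1-j$ for $j=h,\dots,1$. This gives the required state in $2h(h+1)+(2h^2+1)/3=\frac13\binom{2\mu}{2}$ moves.
\end{proof}

The word $W_m$ reverses $2m$ wires with $\binom{2m}{2}$ crossings, so any two of its wires cross once.

The multiple points come from a third operation, the \emph{special round}. It applies to a state made of \emph{blocks} $(1_t,2_t)(3_t,4_t)(5_t,6_t)$. In each block, whose wires are in the order $214365$, we make the crossings
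\[
14,\ 36,\ 16,\ 46,\ 13,\ 26,\ 15,\qquad 24\text{ and }35,\qquad 25,\ 45,\ 23,
\]
and we draw a horizontal pseudo-line $r$ \emph{through} the crossings $24$ and $35$. Finally we cross $1_t$ with $6_{t+1}$. The new slots are
\[
A_t=(4_t,5_t),\qquad B_t=(2_t,3_t),\qquad C_t=(1_t,6_{t+1}).
\]
Each block accounts for $19$ crossing pairs and for the ten triangles
\begin{equation}\label{ten}
146,\quad136,\quad246,\quad135,\quad26r,\quad15r,\quad25r,\quad245,\quad235,\quad1_t6_{t+1}r.
\end{equation}
None of these triangles uses an earlier crossing, so the special round can be put at the very top of a diagram.

We now work with bi-infinite periodic states of red and blue wires. A state is \emph{mixed} if all its slots are (red, blue). A sequence of operations is \emph{regular} if it leads from a mixed state to a mixed state and, whenever a red and a blue wire cross, the red one comes from the left.

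\begin{proposition}\label{patch}
Let $J\geq8$ and $P=6J+3$. There is a regular sequence with a period of $P$ slots that contains exactly one special round and has the following property. The wires of each colour split into \emph{groups} of $P$ consecutive wires such that:
\begin{enumerate}
\item two wires of the same colour cross only if they are in the same group;
\item in each group one pair crosses twice, and every other pair at most once;
\item each group contains $J$ wires no two of which cross.
\end{enumerate}
\end{proposition}
\begin{proof}
A period consists of the blocks $-J,\dots,J$, and its wires of one colour form a group. In block $t$, the wires $1_t,\dots,(j_t)_t$ are red and the others are blue, where
\[
j_t=5\ \ (2-J\leq t\leq-1),\qquad j_{-J}=j_{1-J}=j_0=4,\qquad j_t=1\ \ (1\leq t<J),\qquad j_J=2 .
\]
There are $P$ wires of each colour. In the special round, red wires cross blue ones from the left, and with the three initial slots each pair in a block crosses once.

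\smallskip
1. \emph{After the special round.} We keep the names $A_t,B_t,C_t$ for the places of the slots. Make the right pass from $B_0$ to $A_1$ and the left pass from $A_0$ to $B_{-1}$. Their runners are $2_0$ and $5_0$, and they give
\[
(3_{-1},5_0)(2_{-1},6_0)(1_{-1},4_0)(3_0,6_1)(1_0,5_1)(2_0,4_1).
\]
Then, for $t=1,\dots,J-1$, make the right pass from $A_{1-t}$ to $A_{t+1}$, followed by the left pass from $B_t$ to $B_{-t-1}$. The three outermost slots of such a pass are still untouched. The right pass therefore ends with
\[
(2_t,6_{t+1})(1_t,5_{t+1})(1_{-t},4_{t+1})\qquad\text{at }B_t,C_t,A_{t+1},
\]
and the left pass ends with
\[
(3_{-t-1},6_{t+1})(2_{-t-1},6_{-t})(1_{-t-1},5_{-t})\qquad\text{at }B_{-t-1},C_{-t-1},A_{-t}.
\]
In particular their runners are $1_{-t}$ and $6_{t+1}$.

In a pass, exactly two wires change between the first and the second position of a slot, one at each end. The right pass of step $t$ makes $4_{t+1}$ a second entry, and makes $5_{1-t}$ (or $4_0$, if $t=1$) a first entry. The left pass makes $2_t$ a second entry and $3_{-t-1}$ a first entry. It follows that the final state is mixed. Moreover every slot produced by a pass is (red, blue), except for $(2_t,6_{t+1})$, $(1_{-t-1},5_{-t})$ and $(1_{-1},4_0)$, which may have one colour. The runners of right passes are red and those of left passes are blue. So red wires cross blue ones from the left.

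The pairs $1_0,2_0$ and $5_0,6_0$ cross a second time. Every other crossing of two wires of one colour involves different blocks of the same period, and the wire of the earlier block comes from the left. Moreover,
\begin{equation}\label{after}
\text{for a red pair the earlier wire is a }1,\text{ and for a blue pair the later wire is a }6.
\end{equation}

\smallskip
2. \emph{Before the special round.} We go backwards, using the inverse move $(p,q)(r,s)\to(r,p)(s,q)$. Apply it to each pair $(5_t,6_t)(1_{t+1},2_{t+1})$, which gives $(1_{t+1},5_t)(2_{t+1},6_t)$. Then undo a round. The state becomes the succession of the triples
\[
(1_{t+1},4_t)(2_{t+1},5_t)(3_{t+1},6_t).
\]
None of these slots is (blue, red). Put a \emph{mark} after the first slot of each triple that lies between two periods. Between two consecutive marks, the entirely red slots precede the entirely blue ones, and they are equal in number.

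By inverse moves with (red, blue) slots, push the blue slots to the right and the red slots to the left, until they are packed against the marks. Then undo an inflated move (\ref{infl}) across each mark. We reach a mixed state, and in forward time red wires cross blue ones from the left.

During the pushes, a blue slot keeps its second wire, a $5$ or a $6$. In the pushes and in (\ref{infl}), this wire crosses only blue wires that are not kept in this way and lie between it and the mark. These belong to later blocks of its period, and none of them is a $6$, because the slots $(3_{t+1},6_t)$ in that range are entirely blue. Symmetrically, a red slot keeps its first wire, a $1$ or a $2$. It crosses only red wires of earlier blocks of its period that are not kept, and none of them is a $1$. The slots met before the pushes obey the same rule: in a red one the earlier wire is not a $1$, and in a blue one the later wire is not a $6$.

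Thus, in this part, two wires of one colour from different blocks cross only with the wire of the later block coming from the left, hence at most once. By (\ref{after}), they do not cross again afterwards. This proves (1) and (2). For (3), take the wires $3_t$ with $t\leq0$ and the wires $4_t$ with $t\geq1$.
\end{proof}

The wires of a group have now crossed in an irregular way, and we must supply the missing crossings with almost no loss. In the initial state, number the red wires from left to right and the blue wires from right to left. \emph{Ahead} means to the right for red wires and to the left for blue ones. In a \emph{run} of length $\ell$, a wire passes the $\ell$ wires of its colour that are just ahead of it.

\begin{lemma}\label{stage}
Start from a mixed state and fix a period $p\geq3$. Each of the following lists is the set of one-coloured crossings, per period, of a regular sequence of moves and rounds:
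\begin{enumerate}
\item[(a)] any red run of length $\ell$ and any blue run of length $p-\ell$, where $0<\ell<p$;
\item[(b)] the reversal of any three consecutive red wires, any blue run of length $p-1$, and then the crossing of the last two wires passed in this run.
\end{enumerate}
\end{lemma}
\begin{proof}
Rounds shift one colour against the other, so we may choose their relative position.

(a) Let $x$ and $y$ be the red and blue runners. Place them in adjacent slots $(x,\cdot)(\cdot,y)$ and make a move. Continue with a right pass of $x$ over $\ell-1$ slots and a left pass of $y$ over $p-\ell-1$ slots. The slot of $x$ is now next to that of the following translate of $y$, and one more move gives a mixed state.

(b) Let $x,x',x''$ be the red wires, and place the blue runner $y$ in the slot $(x'',y)$. Make the left pass of $y$ over $p-1$ slots, and then a round. This produces consecutive slots $(x,x'')(x',y^+)(z,z')$, where $y^+$ is the following translate of $y$ and $z,z'$ are the last two wires that it has passed. A right pass over these three slots gives a mixed state.
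\end{proof}

To \emph{omit} a crossing means to delete that letter from the word. Below we only omit crossings of two wires of one colour, which does not change the pattern of colours.

\begin{proposition}\label{complete}
Let $M$ be large, put $k=MP$, and gather the groups into \emph{bundles} of $M$ consecutive groups. The sequence of Proposition \ref{patch} extends to a regular sequence with period $k$ such that, after omitting $O(M)+O_J(1)$ crossings per period:
\begin{enumerate}
\item two wires of the same colour cross only if they are in the same bundle;
\item each bundle has $\binom k2+O(M)+O_J(1)$ internal crossings;
\item each bundle is reversed, up to the order of its $O_J(1)$ largest wires.
\end{enumerate}
\end{proposition}
\begin{proof}
1. We first work with period $P$. Call the smallest wire of each group \emph{fast} and the others \emph{slow}. A fast wire is smaller than all the wires of its colour ahead of it, and this will remain true.

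Apply Lemma \ref{stage}(a) to the fast wires, with lengths $1$ and $P-1$. Those of one colour advance by one step, while those of the other colour occupy the same gaps between slow wires as before. So we can bring the fast wires of both colours to any gaps we like.

Consider two slow wires of one group that are consecutive among the slow wires and still in their initial order. We can cross them by Lemma \ref{stage}(a), using a fast run of length $P-1$ in the other colour. This creates $P$ inversions per period. By Lemma \ref{stage}(b), we can also cross one such pair in each colour at once, the fast wires being the first red wire and the blue runner. This creates $P+3$ inversions. The second operation can be used $P/3$ times, because $\binom{J-1}{2}\geq P/3$. Finally, a fast run of length $P-1$ whose partner crossing is omitted creates $P-1$ inversions.

Use the second operation at most $P/3$ times and the third at most twice, so that the number of inversions per period becomes divisible by $P$. Then use the first operation until the slow wires of each group are reversed. Let $c$ and $c'$ be the numbers of wires passed by a red and by a blue fast wire. The number of inversions is $2\binom{P-1}{2}+c+c'$, so
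\begin{equation}\label{cong}
c+c'+2\equiv0\pmod P.
\end{equation}

\smallskip
2. Omit the one-coloured crossings at the boundaries of the bundles, and number the wires of each bundle $1,\dots,k$. Let $\ell(x)$ be the number of larger wires of the bundle of $x$ that are now ahead of $x$. The omissions only affect wires near the ends of a bundle. So there is $K=O_J(1)$ such that each wire $x$ with $K<x\leq k-K$ behaves as in step 1. If it belongs to the $s$-th group, then
\[
\ell(x)=(M-s)P\ \ \text{if $x$ is slow},\qquad\ell(x)=(M-s+1)P-1-c\ \ \text{if $x$ is fast},
\]
with $c'$ in place of $c$ for blue wires.

Choose $K'=O_J(1)$ sufficiently large compared with $K$. Let each wire $x\leq k-K'$ make one run, of length $\ell(x)$. We take first the wires $x\leq K$ in increasing order, then the other fast wires, and then, for $i=1,\dots,P-1$, the $i$-th smallest slow wires of the groups. Inside each of the last $P$ classes the order is arbitrary. When its turn comes, a wire is smaller than all the wires ahead of it that have not run, and those that have run form a sorted sequence at the front. So it passes exactly the larger wires ahead of it, and at the end (3) holds.

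Inside each of the $P$ classes, pair the red runs with the blue runs so that their lengths add up to $k$. For slow wires this means $s+s'=M$, and for fast wires it is possible by (\ref{cong}). Perform each pair by Lemma \ref{stage}(a) with period $k$. By the choice of $K'$, only $O_J(1)$ runs are left without a partner, and they have length $k-O_J(1)$. Perform them with an arbitrary partner whose crossings are omitted.

The number of crossings in a bundle exceeds the number of its inversions only by the double crossings of Proposition \ref{patch}(2) and by $O_J(1)$ crossings near its ends. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
1. Let $\Gamma$ be the word of Proposition \ref{complete}. Write $u_i$ and $v_i$ for the $i$-th red and blue positions from the left. After adding rounds at the beginning and at the end, we may assume that $\Gamma$ leads from the slots $(u_i,v_i)$, with the red and blue bundles aligned, to the slots $(u_i,v_{i+kD})$ for an even integer $D$. A round, special or not, changes the parity of the positions of the slots, and a move does not. Hence the number $\rho$ of rounds in $\Gamma$ is even.

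\smallskip
2. Let $m=2^t+1$ be large. In $W_m$, replace each wire by a bundle of $k$ wires and each move by the inflated move (\ref{infl}). Then remove the bundles of the runners of the first $D$ passes. We obtain a word $w'w''$ on $N=k(2m-D)$ wires, where $w'$ comes from these passes. It has
\[
k^2\binom{2m-D}{2}=\binom N2-\frac Nk\binom k2
\]
crossings, and its permutation becomes the reversal of all the wires once each bundle is reversed.

Each of the $D$ runners makes all but $O(D)$ of its crossings during its pass. So $w''$ consists of moves, apart from $O_{J,M}(1)$ crossings. After the $D$ passes, the slots of $W_m$ away from the two sides are $(f_{s-D},b_s)$. Colour the bundles $f_s$ red and the bundles $b_s$ blue. Apart from $O_{J,M}(1)$ wires at the sides, $w'$ then leads from the slots $(u_i,v_i)$ to the slots $(u_i,v_{i+kD})$, using only crossings of a red wire from the left with a blue wire.

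\smallskip
3. Replace $w'$ by the restriction of $\Gamma$ to the $N$ positions. Away from the sides, this keeps the number of red--blue crossings and adds the internal crossings of the bundles. Put
\[
E=N/P+O_J(N/k)+O_{J,M}(1).
\]
By Proposition \ref{complete}, the word $\Gamma w''$ has $\binom N2+O(E)$ crossings, and its permutation differs from the reversal by a permutation with $O(E)$ inversions. Add $O(E)$ crossings at the top to obtain exactly the reversal. Whenever two wires cross twice, delete two of their crossings, which does not change the permutation. After $O(E)$ deletions, any two wires cross exactly once.

Now cut off the part of the word that precedes the special round, reflect it from left to right, and attach it at the bottom. Any two wires still cross exactly once. The final slots of $w''$ are the mirror images of the initial slots of $\Gamma$, so the operations fit together at the junction. The diagram now begins with the special round. Draw the $\rho$ horizontal pseudo-lines, and bend them outside the diagram so that they cross pairwise. We get an arrangement $\mathcal{A}$ of $n=N+\rho$ pseudo-lines, and $n$ is even.

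\smallskip
4. Each omitted, added or deleted crossing spoils a bounded number of the triangles described above. All but $O(E)$ of the $\binom n2$ crossing pairs belong to moves, to rounds or to the special round. Moves and rounds give two triangles for three pairs. By (\ref{ten}), each of the $n/6+O(E)$ blocks gives $10=(2\cdot19-8)/3$ triangles for $19$ pairs. Therefore
\[
3a_3(\mathcal{A})\geq2\binom n2-8\cdot\frac n6-O(E)=n\Bigl(n-\frac73\Bigr)-O(E).
\]
Choosing first $J$, then $M$, then $m$ large makes the error smaller than $3\varepsilon n$. As $m$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\end{document}
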